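\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dsat}{d_{\mathrm{sat}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Zero sets of the density of the $(\alpha,\beta)$-superprocess and the classification of solutions to a fractional non-linear PDE}
\author{Claude}
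\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t(x)$ be the density of the $(\alpha,\beta)$-superprocess in $\R^d$, where $\alpha\in(0,2)$, $\beta\in(0,1]$ and $\beta<\frac\alpha d$. We give a necessary and sufficient condition on a finite measure $\mu$ for $\int X_t(x)\mu(dx)$ to be positive a.s.\ on $\{X_t\neq0\}$. Hughes had obtained separate sufficient conditions for the two alternatives and asked whether Hausdorff dimension decides between them. It does not. For compact supports the relevant dimension is the upper Minkowski dimension, and at the critical dimension even the volumes of all neighbourhoods of the support do not decide the question. For $\beta=1$ the compact sets that can be missed are the Beurling--Carleson sets.

The criterion is part of a complete classification of the non-negative solutions to
\[\partial_tu=\Delta_\alpha u-u^{1+\beta}\quad\text{on }(0,\infty)\times\R^d.\]
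We determine which pairs $(\cS,\nu)$ are initial traces, prove that the trace determines the solution, and give matching upper and lower bounds and a probabilistic representation for every solution. Finally, we show that the density has a lower semicontinuous version, and that it is strictly positive everywhere on $\{X_t\neq0\}$ if and only if $\beta\le\frac{\alpha}{d+\alpha}$. This covers the critical exponent and the case of a discontinuous density.
\end{abstract}

\section{Introduction and statement of results}

Fix $d\in\N$, $\alpha\in(0,2)$ and $\beta\in(0,1]$. The $(\alpha,\beta)$-superprocess $X=(X_t:t\geq0)$ describes a population which moves according to the symmetric $\alpha$-stable process and undergoes critical $(1+\beta)$-stable branching. Its state space is $\cM_F(\R^d)$, the finite measures with the weak topology. We write $P^X_{X_0}$ for its law when started from $X_0$, always assumed non-zero, and $\N_x$ for the canonical measure of a cluster rooted at $x$. The process is dual to the equation
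\begin{equation}\label{e_pde}
\partial_tu=\Delta_\alpha u-u^{1+\beta}\qquad\text{on }Q=(0,\infty)\times\R^d,
\end{equation}
where $\Delta_\alpha=-(-\Delta)^{\alpha/2}$. By a theorem of Fleischmann \cite{F}, $X_t$ has a density exactly when $\beta<\frac\alpha d$.

\medskip\noindent\textbf{Assumption.} Throughout, $\beta<\frac\alpha d$.\medskip

Let $B(x,r)$ be the closed ball and let $|\cdot|$ denote Lebesgue measure. As in \cite{H}, we set
\[X_t(x)=\liminf_{\epsilon\downarrow0}\frac{X_t(B(x,\epsilon))}{|B(x,\epsilon)|},\qquad \mu(X_t)=\int X_t(x)\,\mu(dx).\]
For $\mu\in\cM_F(\R^d)$, let $V_t\mu$ be the solution to \eqref{e_pde} with initial value $\mu$. The duality reads
\begin{equation}\label{e_dual}
\N_x\big(1-e^{-\mu(X_t)}\big)=V_t\mu(x),\qquad E^X_{X_0}\big(e^{-\mu(X_t)}\big)=e^{-X_0(V_t\mu)}.
\end{equation}
Moreover $\N_x(X_t\neq0)=U_t:=(\beta t)^{-1/\beta}$. The function $U_t$ solves \eqref{e_pde} and is called the \emph{flat} solution. Put
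\[u^{\infty\mu}_t(x)=\lim_{\lambda\to\infty}V_t(\lambda\mu)(x)=\N_x(\mu(X_t)>0).\]
Then the density charges $\mu$ almost surely on survival precisely when $u^{\infty\mu}$ is flat.

We first recall what is known. Let
\[\beta^*=\frac{\alpha}{d+\alpha},\qquad \dsat=d+\alpha-\frac\alpha\beta ,\]
so that $\dsat>0$ if and only if $\beta>\beta^*$. We allow $\dsat$ to be negative.

\medskip\noindent\textbf{Theorem A.} [Chen, V\'eron, Wang \cite{CVW}; Chen, V\'eron \cite{CV}] \emph{If $\beta\le\beta^*$, then $u^{\infty\delta_0}$ is flat. If $\beta>\beta^*$, then}
\[\frac{c\,t^{-1/\beta}}{(1+t^{-1/\alpha}|x|)^{d+\alpha}}\le u^{\infty\delta_0}_t(x)\le\frac{C\,t^{-1/\beta}\log(e+t^{-1/\alpha}|x|)}{(1+t^{-1/\alpha}|x|)^{d+\alpha}}.\]

\noindent\textbf{Theorem B.} [Hughes \cite{H}] \emph{Let $\mu\in\cM_F(\R^d)$ and $\cS=\supp(\mu)$.}

\noindent\emph{(a) If $\cH^s(\cS)>0$ for some $s\geq\dsat\vee0$, then $u^{\infty\mu}$ is flat.}

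\noindent\emph{(b) Suppose $\cS$ is compact and, for some $0\le s<\dsat$, $\mu(B(x,r))\ge cr^s$ for all $x\in\cS$ and $r\le1$. Then $u^{\infty\mu}$ is not flat, and neither is $u^{\infty\mu'}$ for any $\mu'\in\cM_F(\cS)$.}

\noindent\emph{(c) If $d=1$, $\alpha>1+\beta$ and $\beta<\beta^*$, then a.s.\ on $\{X_t\ne0\}$, $X_t(x)>0$ for all $x$.}\medskip

Here $\cM_F(\cS)$ denotes the finite measures supported in $\cS$. Hughes asked whether (b) extends to all compact sets of Hausdorff dimension below $\dsat$, and he left $\beta=\beta^*$ open in (c). The conditions $d=1$ and $\alpha>1+\beta$ in (c) are those under which the density is continuous; otherwise it is unbounded on every open set \cite{FMW}.

Our first result replaces (a) and (b) by a single criterion. Define
\[\rho(y)=(1+|y|^2)^{-\frac{d+\alpha}2},\qquad G(a)=\int_0^1(s+a)^{-1/\beta}ds\quad(a\ge0).\]
Thus $G(0)=\infty$. If $\beta<1$, then $G(a)$ is comparable to $a^{1-1/\beta}$ on $(0,1]$. If $\beta=1$, then $G(a)=\log(1+1/a)$.

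\begin{definition}\label{def_adm}
A closed set $\cS\subseteq\R^d$ is \emph{admissible} if there is a Borel function $w:\R^d\to[0,1]$ such that
\begin{equation}\label{e_adm}
\sup_{z\in\cS}\int\frac{w(y)}{|y-z|^{d+\alpha}}\,dy<\infty\qquad\text{and}\qquad\int G(w(y))\rho(y)\,dy<\infty.
\end{equation}
\end{definition}

\begin{theorem}\label{thm_charge}
Let $\mu\in\cM_F(\R^d)$ and $t>0$. The following hold under every $P^X_{X_0}$ and every $\N_x$.

\noindent(a) If $\supp(\mu)$ is not admissible, then $\mu(X_t)>0$ a.s.\ on $\{X_t\neq0\}$.

\noindent(b) If $\supp(\mu)$ is admissible, then $\mu(X_t)=0$ with positive probability on $\{X_t\ne0\}$.
\end{theorem}

The next result describes admissibility in more geometric terms. We write $\cS^r=\{y:d(y,\cS)\le r\}$.

\begin{theorem}\label{thm_geom}
Let $\cS$ be compact and non-empty, and set $a_k=2^{k(d-\dsat)}|\cS^{2^{-k}}|$ for $k\ge0$.

\noindent(a) If $\beta<1$, then $\cS$ is admissible if and only if
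\begin{equation}\label{e_dualcrit}
\int_{\cS^1}\Big(\int\frac{\mu(dz)}{|y-z|^{d+\alpha}}\Big)^{1-\beta}dy<\infty\quad\text{for every }\mu\in\cM_F(\cS).
\end{equation}

\noindent(b) If $\sum_ka_k^\beta<\infty$, then $\cS$ is admissible. If $\cS$ is admissible, then $\sum_ka_k<\infty$.

\noindent(c) There is a countable compact subset of $\R^d$ which is not admissible for any $(\alpha,\beta)$.

\noindent(d) If $d=1$ and $\beta^*<\beta<1$, there are compact sets $\cS_1,\cS_2$ with $|\cS_1^r|=|\cS_2^r|$ for every $r>0$, exactly one of which is admissible.
\end{theorem}

By (b), a compact set is admissible if its upper Minkowski dimension is less than $\dsat$, and is not admissible if this dimension exceeds $\dsat$. Part (c) answers Hughes' question in the negative. It also shows that the assertion for $\beta=1$ in \cite[Remark 1.11]{H} needs more than a bound on Hausdorff dimension. When $\beta=1$, which forces $d=1$, the two conditions in (b) coincide and say that $\int\log^+(1/d(y,\cS))\,dy<\infty$. This is the Beurling--Carleson condition; see \cite{IN} for its history and its role in a semilinear elliptic equation. Part (d) shows that for $\beta<1$ there is in general no exact criterion in terms of the volumes $|\cS^r|$.

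We turn to the PDE. By a \emph{solution} we mean a non-negative continuous weak solution to \eqref{e_pde} (Section~\ref{s_weak}). No growth bound is imposed beyond what is needed to make sense of the equation. Let $\cS$ be closed and let $\nu$ be a Radon measure on $\cS^c$. Following \cite{CV}, a function $u$ has \emph{initial trace} $(\cS,\nu)$ if
\[\lim_{t\downarrow0}\int u_t\,\xi=\int\xi\,d\nu\quad(\xi\in C_c(\cS^c)),\qquad\lim_{t\downarrow0}\int_{B(z,r)}u_t=\infty\quad(z\in\cS,\ r>0).\]
For the equation with the ordinary Laplacian and subcritical absorption, every pair is the trace of exactly one solution; see Le Gall \cite{LG} and Marcus and V\'eron \cite{MV}. For \eqref{e_pde}, Chen and V\'eron \cite{CV} constructed the trace and found that some pairs do not occur. Hughes \cite[Theorem 1.14]{H} proved existence for $(\cS,0)$ with $\cS$ as in Theorem B(b). Among solutions bounded by $U_t$, he proved non-existence for $\cS\neq\R^d$ as in Theorem B(a).

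Let $\bar\nu(A)=\infty$ if $A$ meets $\cS$, and $\bar\nu(A)=\nu(A)$ otherwise. We define the \emph{critical radius} of the pair by
\begin{equation}\label{e_R}
R(y)=\inf\big\{r>0:\bar\nu(B(y,r))\ge r^{d-\frac\alpha\beta}\big\},
\end{equation}
and for Borel $w\geq0$ we set
\[\|w\|_R=\sup_{z\in\R^d}\int\frac{w(y)}{(R(y)+|y-z|)^{d+\alpha}}\,dy.\]
The pair $(\cS,\nu)$ is \emph{admissible} if some $w:\R^d\to[0,1]$ satisfies $\|w\|_R<\infty$ and $\int G(w)\rho<\infty$. If $\nu=0$, then $R=d(\cdot,\cS)$ and this agrees with Definition~\ref{def_adm}; see Section~\ref{s_radius}. Finally, choose any $\mu\in\cM_F(\R^d)$ with support $\cS$ and put
\begin{equation}\label{e_rep}
u_{\cS,\nu}(t,x)=\N_x\big(1-1_{\{\mu(X_t)=0\}}\,e^{-\nu(X_t)}\big).
\end{equation}

\begin{theorem}\label{thm_trace}
(a) Every solution satisfies $u_t\le U_t$ and has an initial trace. The flat solution is the only one with $\cS=\R^d$.

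\noindent(b) If $(\cS,\nu)$ is admissible, then $u_{\cS,\nu}$ is the unique solution with initial trace $(\cS,\nu)$.

\noindent(c) If $(\cS,\nu)$ is not admissible, then $u_{\cS,\nu}$ is flat. If in addition $\cS\neq\R^d$, then no solution has initial trace $(\cS,\nu)$.
\end{theorem}

So the non-flat solutions are in bijection with the admissible pairs, and \eqref{e_rep} does not depend on $\mu$. The bound in (a) was proved for classical solutions in \cite[Theorem D]{CV}; in \cite{H} it is imposed as a hypothesis on weak solutions.

Uniqueness will follow from a two-sided estimate. With $p_t$ the $\alpha$-stable transition density, let
\begin{equation}\label{e_Psi}
\Psi(t,x)=\int_{\{R>t^{1/\alpha}\}}p_t(x-y)\,\nu(dy)+t^{-\frac1\beta}\inf_w\int_{\{R\le2t^{1/\alpha}\}}p_t(x-y)\,G\Big(\frac{w(y)}t\Big)dy,
\end{equation}
where the infimum is over Borel $w:\R^d\to[0,t]$ with $\|w\|_R\le1$.

\begin{theorem}\label{thm_bounds}
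There are $c,C>0$ depending only on $(\alpha,\beta,d)$ such that, for every pair $(\cS,\nu)$ and all $(t,x)\in Q$,
\[c\,\big(U_t\wedge\Psi(t,x)\big)\le u_{\cS,\nu}(t,x)\le C\,\big(U_t\wedge\Psi(t,x)\big).\]
\end{theorem}

One consequence is that the logarithmic factors in Theorem A and in \cite[Theorem 1.10]{H} can be removed. The sets in Theorem B(b) satisfy the following hypothesis.

\begin{corollary}\label{cor_log}
Let $0\le s<\dsat$. Suppose that, for every $r>0$, the compact set $\cS$ can be covered by $A(r^{-s}\vee1)$ balls of radius $r$. Then for $\mu\in\cM_F(\cS)$,
\[\N_x(\mu(X_t)>0)\le\frac{C_sA\,(1\vee t^{-s/\alpha})\,t^{-1/\beta}}{(1+t^{-1/\alpha}d(x,\cS))^{d+\alpha}}.\]
In particular, the lower bound in Theorem A is sharp.
\end{corollary}

Our last result concerns the density at all points simultaneously. Let
\[X_t^*(x)=\lim_{r\downarrow0}\ \inf_{|y-x|<r}X_t(y)\]
be the lower semicontinuous envelope of $X_t(\cdot)$.

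\begin{theorem}\label{thm_pos}
Fix $t>0$. The following hold under every $P^X_{X_0}$ and every $\N_x$.

\noindent(a) For each $y\in\R^d$, $X^*_t(y)=X_t(y)$ a.s. Hence, for each $\mu\in\cM_F(\R^d)$, the events $\{\mu(X_t)=0\}$ and $\{X_t^*=0\text{ on }\supp(\mu)\}$ agree a.s.

\noindent(b) If $\beta\le\beta^*$, then a.s.\ on $\{X_t\neq0\}$ we have $\inf_{|y|\le M}X_t(y)>0$ for every $M>0$.
\end{theorem}

By (a) and Theorem~\ref{thm_charge}, the admissible sets are exactly the closed sets on which $X^*_t$ can vanish with positive probability, given survival. The range in (b) is optimal, because points are admissible when $\beta>\beta^*$. These are statements at a fixed time. For exceptional times at which the support is compact, in the case of binary branching, see Hong and Mytnik \cite{HM}.

\begin{remark}
Theorems I and J in the arXiv version of \cite{CV} assert existence for classes of singular sets that include closed balls, in a range of exponents overlapping ours. In the overlap this is incompatible with Theorem~\ref{thm_trace}, and already with \cite[Remark 1.2]{H}. We do not use those statements.
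\end{remark}

We briefly describe the method. Long jumps feed mass into every region at a rate proportional to the mass present elsewhere. For a non-flat solution this forces $v=\int_0^1u_s\,ds$ to satisfy a sublinear inequality $v\ge c(Kv)^{1-\beta}$, where $K$ is the kernel in $\|\cdot\|_R$. We pass from this inequality to a weight $w$ by a version of the sublinear Schur lemma of Quinn and Verbitsky \cite{QV} and Maurey's factorization argument \cite{Mau}. Conversely, a weight $w$ yields a test function which bounds solutions from above, in the tradition of Baras and Pierre \cite{BP}. The last step in the uniqueness proof is the convexity argument of Marcus and V\'eron \cite{MV}. The radius \eqref{e_R} is analogous to the auxiliary function used by Shen \cite{Shen} for Schr\"odinger operators.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{s_prelim} collects preliminaries. Sections~\ref{s_lower} and~\ref{s_upper} contain the lower and upper bounds. Theorems~\ref{thm_trace} and~\ref{thm_bounds} are deduced in Section~\ref{s_trace}. Theorems~\ref{thm_charge} and~\ref{thm_geom} and Corollary~\ref{cor_log} are proved in Section~\ref{s_charge}, and Theorem~\ref{thm_pos} in Section~\ref{s_pos}.

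\section{Preliminaries}\label{s_prelim}

Constants $c,C>0$ may change from line to line. Unless indicated otherwise, they depend only on $(\alpha,\beta,d)$. We write $f\asymp g$ if $cg\le f\le Cg$, and $\la f,g\ra=\int fg\,dx$.

\subsection{Transition densities}
The operator $\Delta_\alpha$ has L\'evy density $a_{\alpha,d}|z|^{-d-\alpha}$, and we denote its semigroup by $S_t$. We use the standard estimates
\begin{equation}\label{e_heat}
p_t(x)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad|D^jp_t|\le Ct^{-j/\alpha}p_t\quad(j=1,2).
\end{equation}
The second follows from the first and the identity $\nabla p_t(x)=-2\pi x\,p_t^{(d+2)}(x,0,0)$, where $p^{(d+2)}$ is the density in dimension $d+2$; see \cite{BJ}.

The weight $\rho$ is comparable to $p_1$ and satisfies $\rho*\rho\le C\rho$ and $\rho(x-y)\ge c\rho(x)\rho(y)$. Splitting the integral which defines $\Delta_\alpha$ at $|z|=1$ therefore gives
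\begin{equation}\label{e_test}
|\xi|+|D\xi|+|D^2\xi|\le\rho\quad\Longrightarrow\quad|\Delta_\alpha\xi|\le C\rho\qquad(\xi\in C^2(\R^d)).
\end{equation}
In particular $|\Delta_\alpha\rho|\le C\rho$. We fix a smooth, radially non-increasing $\phi$ with $1_{B(0,1/2)}\le\phi\le1_{B(0,1)}$.

\subsection{The density and duality}
Let $\cB_b^+$ denote the bounded non-negative Borel functions. For $f\in\cB^+_b$ or $f\in\cM_F(\R^d)$, $u_t=V_tf$ is the unique solution of
\begin{equation}\label{e_mild}
u_t=S_tf-\int_0^tS_{t-s}(u_s^{1+\beta})\,ds.
\end{equation}
It is continuous on $Q$ and $V_{t+s}=V_tV_s$. For $f\in\cB_b^+$, \eqref{e_dual} holds with $X_t(f)$ in place of $\mu(X_t)$. Hence $V_t$ is increasing and concave, and $V_tf\le U_t\wedge S_tf$. These facts, and the following ones, can be found in \cite[Sections 2 and 3]{H}.
\begin{itemize}
\item[(D1)] For $\mu\in\cM_F(\R^d)$, $V_t\mu\to\mu$ weakly as $t\downarrow0$. If $\mu_n\to\mu$ weakly, then $V_t\mu_n(x)\to V_t\mu(x)$ on $Q$ (see also \cite[Theorem 1.1]{CVW}).
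\item[(D2)] For fixed $t>0$ and $x$, $E^X_{X_0}(X_t(x))=S_tX_0(x)$, and $X_s\to X_t$ weakly as $s\uparrow t$, a.s.
\item[(D3)] The law of $X_t$ under $\N_x(\,\cdot\mid X_t\ne0)$ is absolutely continuous with respect to its law under $P^X_{\delta_x}$.
\item[(D4)] A.s.\ on $\{X_t\neq0\}$, $X_t$ charges every non-empty open set \cite{EP,LZ}.
\end{itemize}

\subsection{Weak solutions}\label{s_weak}
A \emph{solution} is a continuous function $u:Q\to[0,\infty)$ such that, for every $\xi\in C^{1,2}_c(Q)$,
\begin{equation}\label{e_weak}
\int_Q\big(u\,[-\partial_t\xi-\Delta_\alpha\xi]+u^{1+\beta}\xi\big)\,dx\,dt=0,
\end{equation}
the integral being absolutely convergent. This is \cite[Definition 2.3]{H}. Since $\Delta_\alpha\phi\ge c\rho$ outside $B(0,2)$, the function $s\mapsto\la u_s,\rho\ra$ is locally integrable on $(0,\infty)$.

\begin{lemma}\label{lem_mild}
Every solution satisfies $u_t\le U_t$ and $u_{t+s}=V_tu_s$ for all $s,t>0$.
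\end{lemma}
\begin{proof}
Fix $(t,x)\in Q$ and $0\le\chi\in C_c^\infty(0,t)$. Take $\xi(s,y)=\chi(s)p_{t-s}(x-y)\phi(y/n)$ in \eqref{e_weak} and let $n\to\infty$. The linear terms converge by \eqref{e_heat}, \eqref{e_test} and dominated convergence. The non-linear term converges monotonically. Thus $g(s)=S_{t-s}u_s(x)$ satisfies
\begin{equation}\label{e_g}
g'(s)=-S_{t-s}(u_s^{1+\beta})(x)
\end{equation}
in distributions on $(0,t)$, with a locally integrable right-hand side. Jensen's inequality gives $g'\le-g^{1+\beta}$, so $g(s)\le U_s$ for a.e.\ $s$. By Fatou's lemma this holds for all $s<t$. Letting $t\downarrow s$ gives $u_s(x)\le U_s$. It follows that $g$ is continuous and $g(t-)=u_t(x)$. Integrating \eqref{e_g} gives \eqref{e_mild} started from $u_s$.
\end{proof}

Conversely, a function with the two properties in Lemma~\ref{lem_mild} is continuous and solves \eqref{e_pde}. In particular, increasing limits of solutions are solutions. If $\xi$ is a multiple of a function as in \eqref{e_test}, then \eqref{e_mild} gives
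\begin{equation}\label{e_ibp}
\la u_t,\xi\ra+\int_\epsilon^t\la u_s^{1+\beta},\xi\ra\,ds=\la u_\epsilon,\xi\ra+\int_\epsilon^t\la u_s,\Delta_\alpha\xi\ra\,ds,\qquad0<\epsilon<t.
\end{equation}

We record the form of the comparison principle that we need.

\begin{lemma}\label{lem_comp}
Let $L$ generate a symmetric pure jump L\'evy process. Let $z,f$ be bounded and continuous on $[a,b]\times\R^d$ with $\partial_sz=Lz+f$ weakly. If $z_a\le0$ and $f\le qz$ for a bounded function $q$, then $z\le0$.
\end{lemma}
\begin{proof}
Multiplying $z$ by $e^{Ms}$, we may assume that $q\ge0$. Mollify in space, apply Duhamel's formula for the semigroup of $L$, and remove the mollification. This gives $\|z_t^+\|_\infty\le\|q\|_\infty\int_a^t\|z_s^+\|_\infty ds$, and Gronwall's lemma applies.
\end{proof}

For $\mu\in\cM_F(\R^d)$ we have $(V_s\mu)^\beta\le b(s):=C\mu(1)^\beta s^{-d\beta/\alpha}$. Lemma~\ref{lem_comp} then gives $V_t\mu\ge\exp(-\int_\epsilon^tb)\,S_{t-\epsilon}V_\epsilon\mu$. Letting $\epsilon\downarrow0$, we obtain
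\begin{equation}\label{e_FK}
V_t\mu\ge\exp\big(-C\mu(1)^\beta t^{1-d\beta/\alpha}\big)\,S_t\mu.
\end{equation}

\subsection{The critical radius and scaling}\label{s_radius}
The exponent $d-\frac\alpha\beta$ in \eqref{e_R} is negative. Hence
\begin{equation}\label{e_Rprop}
\bar\nu(B(y,r))<r^{d-\frac\alpha\beta}\ \text{ if }0<r<R(y),\qquad\bar\nu(B(y,r))\ge r^{d-\frac\alpha\beta}\ \text{ if }r>R(y).
\end{equation}
For $(\cS,\nu)=(\emptyset,0)$ we have $R\equiv\infty$. In every other case $R$ is finite and $1$-Lipschitz, and $\{R=0\}=\cS$. By \eqref{e_Rprop},
\begin{equation}\label{e_cube}
\nu(I\cap\{R>1\})\le C\quad\text{for every unit cube }I.
\end{equation}

Suppose that $\nu=0$ and $\cS\ne\emptyset$. For $z\in\cS$ we have $R(y)+|y-z|\le2|y-z|$. For arbitrary $z$, a nearest point $z'\in\cS$ satisfies $|y-z'|\le R(y)+2|y-z|$. So $\|w\|_R$ is comparable to the supremum in \eqref{e_adm}, and the two notions of admissibility agree.

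The function $G$ is convex and decreasing, and $G(\theta a)\le\theta^{-1/\beta}G(a)$ for $0<\theta\le1$. Together with \eqref{e_cube}, this shows that
\begin{equation}\label{e_admPsi}
(\cS,\nu)\text{ is admissible}\quad\Longleftrightarrow\quad\Psi(1,0)<\infty.
\end{equation}
For the implication from right to left, replace $w$ by $w\vee1_{\{R>2\}}$. An admissible pair has $|\cS|=0$. Indeed, if $\|w\|_R<\infty$, then the Lebesgue density theorem forces $w=0$ a.e.\ on $\cS$, while $G(0)=\infty$.

Finally, fix $(t,x)\in Q$. If $u$ is a solution with trace $(\cS,\nu)$, then so is $u'(s,y)=t^{1/\beta}u(ts,x+t^{1/\alpha}y)$, with trace
\[\cS'=t^{-1/\alpha}(\cS-x),\qquad\nu'(A)=t^{\frac1\beta-\frac d\alpha}\nu(x+t^{1/\alpha}A).\]
The new critical radius is $R'(y)=t^{-1/\alpha}R(x+t^{1/\alpha}y)$. If $w'(y)=t^{-1}w(x+t^{1/\alpha}y)$, then $\|w'\|_{R'}=\|w\|_R$. Hence $\Psi'(1,0)=t^{1/\beta}\Psi(t,x)$. It therefore suffices to prove pointwise bounds at $(t,x)=(1,0)$.

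\section{Lower bounds and flatness}\label{s_lower}

The first lemma quantifies the mass which arrives through long jumps.

\begin{lemma}\label{lem_influx}
Every solution satisfies
\[u(t,x)\ge c\Big(U_t\wedge\int_0^t\!\!\int\frac{u(s,y)}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}\,dy\,ds\Big),\qquad(t,x)\in Q.\]
\end{lemma}
\begin{proof}
By scaling, take $(t,x)=(1,0)$. Put $m(s)=\la u_s,\rho\ra$, $k=a_{\alpha,d}\rho$ and $\kappa=\int k$. Since $\rho(z)\le|z|^{-d-\alpha}$, we can write
\[\Delta_\alpha f=Lf-\kappa f+k*f,\]
where $L$ generates a symmetric pure jump L\'evy process. There are constants $c_0,C_0>0$ such that
\[k*u_s\ge c_0m(s)\rho,\qquad(L-\kappa)\rho\ge-C_0\rho.\]
Fix $\epsilon\in(0,1)$, and let $\gamma\ge0$ solve $\gamma'=c_0m-C_0\gamma-\gamma^{1+\beta}$ with $\gamma(\epsilon)=0$. Then $z=\gamma\rho-u$ satisfies
\[\partial_sz-(L-\kappa)z=\gamma'\rho-\gamma(L-\kappa)\rho-k*u+u^{1+\beta}\le u^{1+\beta}-(\gamma\rho)^{1+\beta},\]
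where we used $\rho\le1$. On $[\epsilon,1]\times\R^d$ the right-hand side is a bounded function times $z$. Lemma~\ref{lem_comp} gives $u(1,0)\ge\gamma(1)$.

Whenever $\gamma\le1$ we have $\gamma'\ge c_0m-(C_0+1)\gamma$. If $\gamma\le1$ on all of $[\epsilon,1]$, this gives $\gamma(1)\ge c\int_\epsilon^1m$. Otherwise, starting from the last time at which $\gamma\ge1$, it gives $\gamma(1)\ge e^{-C_0-1}$. Now let $\epsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{prop_flat}
A solution $u$ is flat if and only if $\int_0^1\la u_s,\rho\ra\,ds=\infty$. If it is not flat, then $u_t(x)<U_t$ everywhere on $Q$. Every solution has an initial trace.
\end{proposition}
\begin{proof}
The integral diverges for $U$ because $\beta\le1$. Conversely, suppose that it diverges for $u$. As $u\le U$, the divergence occurs at $s=0$, so the integral in Lemma~\ref{lem_influx} is infinite for every $(t,x)$. Thus $u\ge cU$, and
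\[u_t\ge V_{t-s}(cU_s)=\big((cU_s)^{-\beta}+\beta(t-s)\big)^{-1/\beta}\longrightarrow U_t\quad\text{as }s\downarrow0.\]

Next, $D=U-u\ge0$ satisfies $\partial_tD\ge\Delta_\alpha D-(1+\beta)U^\beta D$. By Lemma~\ref{lem_comp}, $D_t\ge c(s,t)S_{t-s}D_s$ for $0<s<t$, with $c(s,t)>0$. If $D_t(x)=0$, then $D_s\equiv0$ for all $s<t$, and $u$ is flat.

The flat solution has trace $(\R^d,0)$. For non-flat $u$ we argue as in \cite{CV}. By \eqref{e_ibp} and \eqref{e_test}, $\lim_{\epsilon\downarrow0}\la u_\epsilon,\xi\ra$ exists in $[0,\infty]$ for each $0\le\xi\in C_c^2(\R^d)$. Define $\cS^c$ as the union of the sets $\{\xi>0\}$ over those $\xi$ for which the limit is finite. On $\cS^c$ the measures $u_\epsilon\,dx$ are locally bounded as $\epsilon\downarrow0$, and so converge vaguely. Their integrals over balls centred on $\cS$ tend to infinity.
\end{proof}

Call a continuous $u:Q\to[0,\infty)$ a \emph{supersolution} if each $u_s$ is bounded and $u_{t+s}\ge V_tu_s$ for $s,t>0$. The next lemma uses the argument of \cite[Theorem C]{CV} and \cite[Proposition 7.4]{H}.

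\begin{lemma}\label{lem_seed}
Let $u$ be a supersolution with initial trace $(\cS,\nu)$. Then $u_t\ge V_t\mu$ for every finite measure $\mu\le\bar\nu$. Moreover,
\begin{equation}\label{e_seed}
u(t,x)\ge ct^{-1/\beta}\quad\text{whenever }R(x)\le4t^{1/\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
By (D1) it suffices to treat $\mu=\psi\nu+\sum_{i=1}^N\lambda_i\delta_{z_i}$, where $\psi\in C_c(\cS^c)$, $0\le\psi\le1$, and the $z_i\in\cS$ are distinct. Such measures are weakly dense among the finite measures dominated by $\bar\nu$. Choose $r_n\downarrow0$, and then $t_n\downarrow0$ such that $\int_{B(z_i,r_n)}u_{t_n}\ge\lambda_i$ for all $i$. Let
\[f_n=u_{t_n}\Big(\psi+\sum_i\theta_{i,n}1_{B(z_i,r_n)}\Big),\]
with $\theta_{i,n}\in[0,1]$ chosen so that the $i$th term has integral $\lambda_i$. Then $f_n\,dx\to\mu$ weakly, and $f_n\le u_{t_n}$ for large $n$. Hence $u_{t+t_n}\ge V_tf_n$, and we let $n\to\infty$.

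For \eqref{e_seed}, put $r=5t^{1/\alpha}$. By \eqref{e_Rprop} there is a measure $\mu\le\bar\nu$ on $B(x,r)$ with mass $r^{d-\alpha/\beta}$. Then \eqref{e_FK} and \eqref{e_heat} give $V_t\mu(x)\ge cS_t\mu(x)\ge ct^{-1/\beta}$.
\end{proof}

We also need a special case of Maurey's factorization theorem \cite{Mau}, for which we include a proof.

\begin{lemma}\label{lem_factor}
Let $\beta<1$. Let $Y\subset\R^d$ be bounded and Borel, let $Z\subset\R^d$ be compact and non-empty, and let $K:Y\times Z\to(0,\infty)$ be continuous. Write $K\mu(y)=\int K(y,z)\mu(dz)$. Suppose that $0<E<\infty$ and $\int_Y(K\mu)^{1-\beta}\le E$ for every probability measure $\mu$ on $Z$. Then there is a Borel $w:Y\to(0,\infty)$ with
\[\sup_{z\in Z}\int_Yw(y)K(y,z)\,dy\le1,\qquad\int_Yw^{1-1/\beta}\le E^{1/\beta}.\]
\end{lemma}
\begin{proof}
The sets $Y_n=\{y:n^{-1}\le K(y,z)\le n\text{ for all }z\in Z\}$ increase to $Y$. By weak compactness, some probability measure $\mu_n$ maximizes $\int_{Y_n}(K\mu)^{1-\beta}$. Differentiating along $(1-\epsilon)\mu_n+\epsilon\delta_z$ at $\epsilon=0$ gives
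\[\int_{Y_n}(K\mu_n)^{-\beta}K(y,z)\,dy\le\int_{Y_n}(K\mu_n)^{1-\beta}\,dy\le E,\qquad z\in Z.\]
Along a subsequence $\mu_n\to\mu$ weakly, and then $K\mu_n\to K\mu$ pointwise on $Y$. By Fatou's lemma, $w=E^{-1}(K\mu)^{-\beta}$ satisfies the first bound. The second holds because $w^{1-1/\beta}=E^{1/\beta-1}(K\mu)^{1-\beta}$.
\end{proof}

\begin{proposition}\label{prop_lower}
If $u$ is a non-flat solution with initial trace $(\cS,\nu)$, then
\[\Psi(1,0)\le C\int_0^1\la u_s,\rho\ra\,ds<\infty.\]
\end{proposition}
\begin{proof}
We may assume that $(\cS,\nu)\ne(\emptyset,0)$, so that $u>0$ by Lemma~\ref{lem_seed}. Put $v=\int_0^1u_s\,ds$, which we also view as a measure. By Proposition~\ref{prop_flat}, $\la v,\rho\ra<\infty$. Partition $\R^d$ into unit cubes $I$. On each of them $\rho$ is constant up to a bounded factor.

Let $\nu_I$ be the restriction of $\nu$ to $I\cap\{R>1\}$. By \eqref{e_cube}, Lemma~\ref{lem_seed} and \eqref{e_FK}, we have $u_s\ge cS_s\nu_I$ for $s\le1$. Hence $v(I)\ge c\nu_I(1)$. Summing over $I$ bounds the first term of $\Psi(1,0)$ by $C\la v,\rho\ra$.

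For the second term, \eqref{e_seed} gives
\begin{equation}\label{e_vlow}
v(y)\ge c\int_{(R(y)/4)^\alpha}^1s^{-1/\beta}ds\ge cR(y)^{\alpha-\frac\alpha\beta}\ge c\qquad\text{if }R(y)\le2.
\end{equation}
The integral is infinite on $\cS$, so $|\cS|=0$.

If $\beta=1$, take $w=c(R\wedge1)^{d+\alpha}$. The integrand in $\|w\|_R$ is at most $c(1\wedge|y-z|^{-d-\alpha})$, so $\|w\|_R\le1$ for small $c$. On $\{R\le2\}$ we have $G(w)\le C\log(4/R)\le Cv$ by \eqref{e_vlow}, which finishes the proof in this case. Now let $\beta<1$ and set $K(y,z)=(R(y)+|y-z|)^{-d-\alpha}$.

\smallskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{e_sublinear}
v(y)\ge c\,(Kv(y))^{1-\beta}\qquad\text{if }0<R(y)\le2.
\end{equation}
Write $r=R(y)$, $\lambda=Kv(y)\in(0,\infty)$ and $\tau=\lambda^{-\beta}$. Thus $\lambda^{1-\beta}=\lambda\tau=\tau^{1-1/\beta}$. Let $\epsilon\le\frac18$ be a small constant. If $\tau\ge\epsilon r^\alpha$, then \eqref{e_sublinear} follows from \eqref{e_vlow}. Suppose that $\tau<\epsilon r^\alpha$, so that $2\tau\le1\wedge r^\alpha$. Since $u\le U$,
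\[\int_\tau^1\!\!\int K(y,z)u(s,z)\,dz\,ds\le Cr^{-\alpha}\tau^{1-1/\beta}\le C\epsilon\lambda\le\frac\lambda2\]
for a suitable choice of $\epsilon$. So the same integral over $s\in(0,\tau)$ is at least $\lambda/2$. For $t\in[\tau,2\tau]$ we have $t^{1/\alpha}\le r$ and $U_t\ge c\lambda$. Lemma~\ref{lem_influx} then gives $u(t,y)\ge c\lambda$. Integrating over these $t$ proves \eqref{e_sublinear}.

\smallskip\noindent\emph{Step 2.} This step is a version of the sublinear Schur lemma \cite[Theorem 1.1]{QV}. For a probability measure $\mu$, define
\[M\mu(y)=\sup_{r>0}\frac{\mu(B(y,r))}{v(B(y,r))}.\]
The Besicovitch covering theorem gives $v(\{M\mu>\lambda\})\le C/\lambda$, with $C$ depending only on $d$; see \cite[Theorem 2.19]{Mat}. Since $K(y,z)$ is a decreasing function of $|y-z|$ for fixed $y$, we have $K\mu\le M\mu\cdot Kv$ on $\{R>0\}$. Let $Y_I=I\cap\{0<R\le2\}$. By \eqref{e_sublinear},
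\[\int_{Y_I}(K\mu)^{1-\beta}dy\le C\int_I(M\mu)^{1-\beta}v\,dy\le C\int_0^\infty\lambda^{-\beta}\big(v(I)\wedge\lambda^{-1}\big)\,d\lambda\le Cv(I)^\beta.\]

\smallskip\noindent\emph{Step 3.} Apply Lemma~\ref{lem_factor} with $Y=Y_I$ and $Z=\bar I$. We obtain $w_I$ on $Y_I$ with
\[\int_{Y_I}w_I(y)K(y,z)\,dy\le1\quad(z\in\bar I),\qquad\int_{Y_I}w_I^{1-1/\beta}\le Cv(I).\]
The first bound holds for all $z\in\R^d$, because projecting $z$ onto $\bar I$ does not increase $|y-z|$. Set $w=c\sum_I(w_I\wedge1)1_{Y_I}$. For any $z$, the $3^d$ cubes surrounding $z$ contribute at most $3^dc$ to the integral in $\|w\|_R$. The other cubes contribute at most $c\int_{|y|\ge1}|y|^{-d-\alpha}dy$. Hence $\|w\|_R\le1$ for small $c$. By \eqref{e_vlow},
\[\int_{Y_I}G(w)\le C\int_{Y_I}\big(1+w_I^{1-1/\beta}\big)\le Cv(I).\]
Summing over $I$ gives $\int_{\{R\le2\}}G(w)\rho\le C\la v,\rho\ra$.
\end{proof}

\section{Upper bounds}\label{s_upper}

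The following estimate applies both to non-flat solutions with trace $(\cS,\nu)$ and to the solutions $V_t\mu$ with $\mu\le\bar\nu$.

\begin{proposition}\label{prop_upper}
Let $u$ be a non-flat solution such that $\limsup_{s\downarrow0}\la u_s,\xi\ra\le\nu(\xi)$ for all $0\le\xi\in C_c(\cS^c)$. Then
\[u(1,0)+\int_0^1\la u_s,\rho\ra\,ds\le C\,\Psi(1,0).\]
\end{proposition}
\begin{proof}
We may assume that $\Psi(1,0)<\infty$, so that $|\cS|=0$. Take any $w:\R^d\to[0,1]$ with $\|w\|_R\le1$ for which
\[\Psi_w:=\int_{\{R>1\}}\rho\,d\nu+\int_{\{R\le2\}}G(w)\rho\,dy\]
is finite. It suffices to prove the bound with $\Psi_w$ in place of $\Psi(1,0)$.

\smallskip\noindent\emph{Step 1: the test function.} Let $\ell=(R\wedge1)/4$ and $\tilde w=w\vee1_{\{R>1\}}$. Considering $\{R\le1\}$ and $\{R>1\}$ separately, we see that
\[\sup_x\int\frac{\tilde w(y)\,dy}{(\ell(y)+|x-y|)^{d+\alpha}}\le C.\]
Now split at $|x-y|=1$, and use $\tilde w\le1$ and $\rho*\rho\le C\rho$. This gives
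\begin{equation}\label{e_wrho}
\int\frac{\rho(y)\tilde w(y)\,dy}{(\ell(y)+|x-y|)^{d+\alpha}}\le C\rho(x).
\end{equation}
For $y\notin\cS$ put $\phi_y(x)=\ell(y)^{-d}\phi((x-y)/\ell(y))$, and define
\[h(x)=\int_{\cS^c}\phi_y(x)\rho(y)\tilde w(y)\,dy,\qquad g=h/\rho.\]
Let $h_n$ be the same integral restricted to $\{|y|\le n,\ R(y)\ge1/n\}$. Then $h_n\in C_c^\infty(\cS^c)$ and $h_n\uparrow h$.

The function $\ell$ is $\frac14$-Lipschitz, so $\ell(x)\asymp\ell(y)$ whenever $\phi_y(x)\ne0$. Together with \eqref{e_test} and scaling, this gives
\[|\Delta_\alpha\phi_y(x)|\le\frac{C}{(\ell(y)+|x-y|)^{d+\alpha}},\qquad\phi_y(x)\le\frac{C\ell(x)^\alpha}{(\ell(y)+|x-y|)^{d+\alpha}}.\]
Hence, by \eqref{e_wrho},
\begin{equation}\label{e_h}
|\Delta_\alpha h_n|\le C\rho,\qquad g\le C\ell^\alpha.
\end{equation}

For $x\notin\cS$ let $B_x=B(x,\ell(x)/4)$. If $y\in B_x$, then $|x-y|\le\ell(y)/2$ and $|R(x)-R(y)|\le\frac1{16}$. Therefore $g(x)\ge c|B_x|^{-1}\int_{B_x}\tilde w$. In particular,
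\begin{equation}\label{e_gfar}
g\ge c\quad\text{on }\{R>3/2\}.
\end{equation}
By Jensen's inequality and Fubini's theorem we also have
\begin{equation}\label{e_Gg}
\int_{\{R\le3/2\}}G(g)\rho\,dx\le C\int_{\{R\le3/2\}}\frac{\rho(x)}{|B_x|}\int_{B_x}G(w(y))\,dy\,dx\le C\Psi_w.
\end{equation}

Next we estimate $\nu(h)$. The set $\{R>1\}$ contributes at most $C\Psi_w$, by \eqref{e_h}. For $0<R(x)\le1$ we have $h(x)\le C\int_{B_x}\ell^{\alpha-d}\rho\,dy$. So Fubini's theorem and \eqref{e_Rprop} give
\[\int_{\{R\le1\}}h\,d\nu\le C\int_{\{R\le3/2\}}\ell(y)^{\alpha-d}\,\nu\big(B(y,\ell(y))\big)\rho(y)\,dy\le C\int_{\{R\le3/2\}}\ell^{\alpha-\frac\alpha\beta}\rho\,dy.\]
By \eqref{e_h}, $G(g)\ge\int_0^{\ell^\alpha}(s+C\ell^\alpha)^{-1/\beta}ds\ge c\,\ell^{\alpha-\alpha/\beta}$. Thus \eqref{e_Gg} yields
\begin{equation}\label{e_nuh}
\nu(h)\le C\Psi_w.
\end{equation}

\smallskip\noindent\emph{Step 2: the estimate.} Put $m(s)=\la u_s,\rho\ra$, which is integrable on $(0,1)$ by Proposition~\ref{prop_flat}. Let $t\le1$. Take $\xi=h_n$ in \eqref{e_ibp}, let $\epsilon\downarrow0$, and then let $n\to\infty$. By \eqref{e_h},
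\[\la u_t,h\ra+\int_0^t\la u_s^{1+\beta},h\ra\,ds\le\nu(h)+C\int_0^tm.\]
Taking $\xi=\rho$ in \eqref{e_ibp} gives $(sm)'\le Cm-s\la u_s^{1+\beta},\rho\ra$ on $(0,1)$. Since $m$ is integrable, $\liminf_{s\downarrow0}sm(s)=0$. Hence
\[tm(t)+\int_0^ts\la u_s^{1+\beta},\rho\ra\,ds\le C\int_0^tm.\]
Add these two inequalities and write $F(t)=\la u_t,(t+g)\rho\ra$. For some constant $C_1$,
\[F(t)+\int_0^tm\le\nu(h)+\int_0^t\!\!\int\big[C_1u-(s+g)u^{1+\beta}\big]\rho\,dy\,ds.\]
On $\{R\le3/2\}$ the bracket is at most $C(s+g)^{-1/\beta}$, by Young's inequality. On $\{R>3/2\}$ it is at most $Cgu$, by \eqref{e_gfar}. Using \eqref{e_Gg} and \eqref{e_nuh}, we obtain
\[F(t)+\int_0^tm\le C\Psi_w+C\int_0^tF.\]
Since $F\le Cm$ is integrable, Gronwall's lemma bounds $F$ and $\int_0^1m$ by $C\Psi_w$. Finally, $u(1,0)\le S_{1/2}u_{1/2}(0)\le CF(1/2)$.
\end{proof}

\section{The initial trace problem}\label{s_trace}

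Fix a pair $(\cS,\nu)$, and let $\mu$ be as in \eqref{e_rep}. Let $\nu_n$ be the restrictions of $\nu$ to compact sets increasing to $\cS^c$, and put $\mu_n=n\mu+\nu_n$. Then $\mu_n\le\bar\nu$. By \eqref{e_dual} and monotone convergence,
\[V_t\mu_n(x)\uparrow\underline u(t,x):=u_{\cS,\nu}(t,x).\]
In particular $\underline u$ is a solution. By Lemma~\ref{lem_seed}, it lies below every supersolution with trace $(\cS,\nu)$.

\begin{lemma}\label{lem_attain}
Either $\underline u$ is flat, or it has initial trace $(\cS,\nu)$.
\end{lemma}
\begin{proof}
For $0\le\xi\in C_c(\R^d)$, (D1) gives $\liminf_{t\downarrow0}\la\underline u_t,\xi\ra\ge\sup_n\mu_n(\xi)$. The right-hand side is infinite if $\xi$ is positive at a point of $\cS$. It equals $\nu(\xi)$ if $\xi\in C_c(\cS^c)$. For $0\le\xi\in C^2_c(\cS^c)$, apply \eqref{e_ibp} to $V_t\mu_n$, let $\epsilon\downarrow0$, and then let $n\to\infty$. We get
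\[\la\underline u_t,\xi\ra\le\nu(\xi)+C_\xi\int_0^t\la\underline u_s,\rho\ra\,ds.\]
If $\underline u$ is not flat, the last term tends to $0$ with $t$. Uniform approximation extends the convergence to all of $C_c(\cS^c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bounds}]
By scaling, take $(t,x)=(1,0)$. For the upper bound, apply Proposition~\ref{prop_upper} to $V_t\mu_n$, let $n\to\infty$, and recall that $\underline u\le U$. The lower bound is trivial if $\underline u$ is flat. Otherwise it follows from Lemma~\ref{lem_attain}, Proposition~\ref{prop_lower} and Lemma~\ref{lem_influx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_trace}]
(a) The first sentence is Lemma~\ref{lem_mild} and Proposition~\ref{prop_flat}. If $\cS=\R^d$, then $u\ge cU$ by \eqref{e_seed}, so $u$ is flat by Proposition~\ref{prop_flat}.

(c) By Proposition~\ref{prop_lower} and \eqref{e_admPsi}, the trace of a non-flat solution is admissible. Both claims follow, the first with the help of Lemma~\ref{lem_attain}.

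(b) Proposition~\ref{prop_upper}, applied to $V_t\mu_n$, gives $\int_0^1\la\underline u_s,\rho\ra\,ds\le C\Psi(1,0)<\infty$. So $\underline u$ is not flat, and it has trace $(\cS,\nu)$.

Let $u$ be another solution with this trace. It is not flat, since $|\cS|=0$. Proposition~\ref{prop_upper} and scaling give $u\le C(U\wedge\Psi)$ on $Q$. By Theorem~\ref{thm_bounds}, there is therefore $k\ge1$ such that $\underline u\le u\le k\underline u$. Following \cite{MV}, consider
\[\tilde u=\underline u-\frac{u-\underline u}{2k}.\]
We have $\underline u/2\le\tilde u\le\underline u$, and $\tilde u$ has trace $(\cS,\nu)$. Also $\underline u=\theta\tilde u+(1-\theta)u$ with $\theta=\frac{2k}{2k+1}$. Since $V_t$ is concave,
\[\theta\tilde u_{t+s}+(1-\theta)u_{t+s}=V_t\underline u_s\ge\theta V_t\tilde u_s+(1-\theta)u_{t+s}.\]
So $\tilde u$ is a supersolution, and hence $\tilde u\ge\underline u$. This says that $u\le\underline u$.
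\end{proof}

\section{Measures charged by the density}\label{s_charge}

\begin{proof}[Proof of Theorem~\ref{thm_charge}]
Let $\cS=\supp(\mu)$, so that $u^{\infty\mu}=u_{\cS,0}$. By \eqref{e_dual},
\begin{align*}
\N_x(\mu(X_t)=0,\ X_t\ne0)&=U_t-u_{\cS,0}(t,x),\\
P^X_{X_0}(\mu(X_t)=0,\ X_t\ne0)&=e^{-X_0(u_{\cS,0}(t,\cdot))}-e^{-X_0(1)U_t}.
\end{align*}
If $\cS$ is not admissible, both quantities vanish by Theorem~\ref{thm_trace}(c). If it is admissible, both are positive by Theorem~\ref{thm_trace}(b) and Proposition~\ref{prop_flat}.
\end{proof}

In the rest of this section we write $\delta(y)=d(y,\cS)$ and $J\mu(y)=\int|y-z|^{-d-\alpha}\mu(dz)$. Recall that $d-\dsat=\frac\alpha\beta-\alpha$. In the proof of Theorem~\ref{thm_geom}, constants may depend on $\cS$.

\begin{proof}[Proof of Theorem~\ref{thm_geom}]
(a) Let $w$ satisfy \eqref{e_adm} and let $\mu\in\cM_F(\cS)$. H\"older's inequality gives
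\[\int_{\cS^1}(J\mu)^{1-\beta}\le\Big(\int w\,J\mu\Big)^{1-\beta}\Big(\int_{\cS^1}w^{1-1/\beta}\Big)^\beta<\infty.\]
Conversely, assume \eqref{e_dualcrit}. Taking $\mu$ to be Lebesgue measure on $\cS$ shows that $|\cS|=0$, since $J\mu=\infty$ at density points. The integrals in \eqref{e_dualcrit} are bounded uniformly over probability measures. Otherwise we could choose $\mu_n$ with integral at least $4^n$, and $\sum2^{-n}\mu_n$ would violate \eqref{e_dualcrit}. Apply Lemma~\ref{lem_factor} with $Y=\cS^1\setminus\cS$, $Z=\cS$ and $K(y,z)=|y-z|^{-d-\alpha}$. Truncate the resulting function at $1$, and extend it by $0$ on $\cS$ and by $1$ outside $\cS^1$. It then satisfies \eqref{e_adm}.

(b) If $\cS$ is admissible, then $u_{\cS,0}$ is not flat. Proposition~\ref{prop_flat} and \eqref{e_seed} give $\int_0^1t^{-1/\beta}|\cS^{t^{1/\alpha}}|\,dt<\infty$, which implies $\sum a_k<\infty$.

Now suppose that $\sum a_k^\beta<\infty$. Then $|\cS|=0$, because $\dsat\le d$. If $\beta=1$, take $w=(\delta\wedge1)^{d+\alpha}$ and note that $\int\log^+(1/\delta)\le C\sum a_k$. If $\beta<1$, take $w=1$ outside $\cS^1$ and
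\[w=c\,2^{-k\alpha}a_k^\beta\quad\text{on }\{2^{-k-1}<\delta\le2^{-k}\},\qquad k\ge0,\]
with $c$ so small that $w\le1$. For $z\in\cS$, the $k$th shell lies outside $B(z,2^{-k-1})$. It therefore contributes at most $Ca_k^\beta$ to $\int w(y)|y-z|^{-d-\alpha}dy$. Its contribution to $\int w^{1-1/\beta}$ is at most $C2^{k(d-\dsat)}a_k^{\beta-1}|\cS^{2^{-k}}|=Ca_k^\beta$. Hence \eqref{e_adm} holds.

(c) The set $\cS=\bigcup_{k\ge1}\big(2^{-k}\Z^d\cap B(0,k^{-1/d})\big)$ is countable and compact. It satisfies $a_k\ge|\cS^{2^{-k}}|\ge c/k$, so it is not admissible by (b).

(d) Here $\sigma=\dsat\in(0,1)$. Put $l_k=2^{-k/\sigma}(k+1)^{-1/(\beta\sigma)}$, so that $cl_k\le l_{k+1}\le2^{-1/\sigma}l_k$. Let $\cS_1\subset[0,1]$ be the symmetric Cantor set whose $k$th generation consists of $2^k$ intervals of length $l_k$. Each of these intervals has a central gap of length $l_k-2l_{k+1}\asymp l_k$. The natural probability measure $\mu$ on $\cS_1$ satisfies $J\mu\ge2^{-k}l_k^{-1-\alpha}$ on such a gap. Therefore
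\[\int_0^1(J\mu)^{1-\beta}\ge c\sum_k2^kl_k\big(2^{-k}l_k^{-1-\alpha}\big)^{1-\beta}=c\sum_k(2^kl_k^\sigma)^\beta=c\sum_k\frac1{k+1}=\infty.\]
By (a), $\cS_1$ is not admissible.

Place the same gaps side by side in $[0,1]$, from left to right in order of generation, and call them $I_1,I_2,\dots$. Let $\cS_2$ consist of their endpoints and the point $1$. Both sets are null and have the same gap lengths, so
\[|\cS_1^r|=|\cS_2^r|=2r+\sum_j(|I_j|\wedge2r).\]
Let $\delta=d(\cdot,\cS_2)$, and choose $\epsilon\in(0,1)$ with $(\alpha+\epsilon)(\frac1\beta-1)<1$. Set $w=\delta^{\alpha+\epsilon}|I_j|^{-\epsilon}$ on $I_j$, and $w=(\delta\wedge1)^{\alpha+\epsilon}$ elsewhere. The complement of $[0,1]$ makes a bounded contribution to both integrals in \eqref{e_adm}. Moreover,
\[\sum_j\int_{I_j}w^{1-1/\beta}\le C\sum_j|I_j|^\sigma\le C\sum_k(k+1)^{-1/\beta}<\infty.\]
Let $z\in\cS_2$ be the left endpoint of $I_n$, with $n=\infty$ if $z=1$. Since $|I_i|\ge c|I_j|$ for $i\le2j$, we have $|I_j|+d(z,I_j)\ge c|I_j|\,\big(j\wedge(1+|n-j|)\big)$. Using $\delta(y)\le|y-z|$, we get
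\[\int_{I_j}\frac{w(y)\,dy}{|y-z|^{1+\alpha}}\le C\Big(1+\frac{d(z,I_j)}{|I_j|}\Big)^{-1-\alpha}\le C\big(j\wedge(1+|n-j|)\big)^{-1-\alpha}.\]
The sum over $j$ is bounded uniformly in $n$. So $\cS_2$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_log}]
Constants may depend on $s$. By Lemma~\ref{lem_seed}, $u^{\infty\mu}\le u_{\cS,0}$. Rescale to $t=1$. For $r\le1$, the rescaled set is covered by $A'r^{-s}$ balls of radius $r$, where $A'=A(1\vee t^{-s/\alpha})$. Let $\delta$ be the distance to this set, and take $w=c(\delta\wedge1)^{\alpha+\epsilon}$ with $\epsilon\in(0,1)$. The integrand in $\|w\|_R$ is at most $c(|y-z|^{\epsilon-d}\wedge|y-z|^{-d-\alpha})$, so $\|w\|_R\le1$ for small $c$.

Since $\frac\alpha\beta-\alpha<d-s$, we can choose $\epsilon$ so that $G(w)\le C\delta^{-\gamma}$ on $\{\delta\le2\}$ for some $\gamma<d-s$. Then $\int_{\{\delta\le2\}}G(w)\le CA'$. Also $p_1(x-y)\le C(1+\delta(x))^{-d-\alpha}$ whenever $\delta(y)\le2$. Now apply Theorem~\ref{thm_bounds}.
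\end{proof}

\section{Strict positivity of the density}\label{s_pos}

We prove Theorem~\ref{thm_pos} under $P=P^X_{X_0}$. The statements under $\N_x$ then follow from (D3). As in the proof of \cite[Theorem 1.4]{H}, we apply the Borel--Cantelli lemma on finer and finer grids. That proof uses H\"older continuity of the density to pass from the grid to all points. We use instead a one-sided estimate, which is available in every dimension because the branching produces no negative jumps.

Fix $t>0$, and let $(\cF_s)$ be the natural filtration of $X$. Put $\delta_n=2^{-n}$ and $\eta=\frac16(1-\frac{d\beta}\alpha)>0$. For large $n$, define
\[Y_n(y)=\int p_{\delta_n}(x-y)\,X_{t-\delta_n}(dx).\]
For $M\in\N$, choose $\Lambda_n\subset B(0,M)$ with at most $C_M2^{Cn}$ points such that every $y\in B(0,M)$ is within $\delta_n^{1+1/\alpha}$ of some $y'\in\Lambda_n$. By \eqref{e_heat}, for such $y,y'$ and $k\in\{n,n+1\}$,
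\begin{equation}\label{e_grid}
e^{-C\delta_n}Y_k(y')\le Y_k(y)\le e^{C\delta_n}Y_k(y').
\end{equation}

\begin{lemma}\label{lem_onesided}
For each $M\in\N$, almost surely, for all sufficiently large $n$,
\begin{equation}\label{e_onesided}
X_t^*(y)\ge(Y_n(y)\wedge M)-C_M2^{-2\eta n}\qquad\text{for all }|y|<M.
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=2^{3\eta n}$. Then $\lambda^\beta\delta_{n+1}^{6\eta}\le\lambda^{-1}$, so \eqref{e_FK} gives
\[V_{\delta_{n+1}}\big(\lambda p_{\delta_{n+1}}(\cdot-y)\big)\ge(\lambda-C)\,p_{\delta_n}(\cdot-y).\]
By the Markov property, $E(e^{-\lambda Y_{n+1}(y)}\mid\cF_{t-\delta_n})\le e^{-(\lambda-C)Y_n(y)}$. For $n$ so large that $\lambda\ge C$, Markov's inequality yields
\[P\big(Y_{n+1}(y)\le(Y_n(y)\wedge M)-2^{-2\eta n}\big)\le e^{CM}\exp(-2^{\eta n}).\]
These probabilities are summable over $y\in\Lambda_n$ and $n$. By the Borel--Cantelli lemma and \eqref{e_grid}, almost surely for all large $n$,
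\[Y_{n+1}\wedge M\ge(Y_n\wedge M)-C_M2^{-2\eta n}\quad\text{on }B(0,M).\]
Summing, and enlarging $C_M$, we get $Y_k\ge(Y_n\wedge M)-C_M2^{-2\eta n}$ on $B(0,M)$ for all $k\ge n$.

For $\xi\in C_c(\R^d)$, (D2) gives $\la Y_k,\xi\ra=X_{t-\delta_k}(S_{\delta_k}\xi)\to X_t(\xi)$. Hence on $\{|y|<M\}$ the measure $X_t$ dominates the measure whose density is the right-hand side of \eqref{e_onesided}. That function is continuous. It is therefore a lower bound for $X_t(y)$ at every $|y|<M$, and so also for $X_t^*(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pos}(a)]
Fix $y$. By (D2), $Y_n(y)=E(X_t(y)\mid\cF_{t-\delta_n})$, and $X_t(y)$ is a.s.\ equal to an $\cF_{t-}$-measurable random variable. So $Y_n(y)\to X_t(y)$ a.s.\ by martingale convergence. Lemma~\ref{lem_onesided} then gives $X_t^*(y)\ge X_t(y)$ a.s., and the reverse inequality always holds. By Fubini's theorem, $\mu(X_t)=\int X_t^*\,d\mu$ a.s. Since $\{X_t^*>0\}$ is open, this integral vanishes exactly when $X^*_t=0$ on $\supp(\mu)$.
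\end{proof}

For (b) we need a lower bound on $Y_n$ which beats the error in \eqref{e_onesided}. The exponent $1/\beta>1$ in the next lemma is what allows us to reach $\beta=\beta^*$.

\begin{lemma}\label{lem_superlinear}
Let $\beta\le\beta^*$ and $M\in\N$. For all large $n$ and all $x,y\in B(0,M)$,
\[V_{1/n}\big(2^{\eta n}p_{\delta_n}(\cdot-y)\big)(x)\ge c_M\,n^{1/\beta}.\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm_bounds} at time $\tau=1/n$, with $\cS=\emptyset$ and $\nu(dz)=2^{\eta n}p_{\delta_n}(z-y)\,dz$. Since $U_\tau=cn^{1/\beta}$, it suffices to show that $\Psi(\tau,x)\ge c_Mn^{1/\beta}$.

Choose $0<\eta'<\frac1\alpha$ with $\eta'(\frac\alpha\beta-d)<\eta$, and put $r_n=2^{-\eta'n}$. For large $n$ we have $\nu(B(y,r_n))\ge c2^{\eta n}\ge r_n^{d-\alpha/\beta}$, so $R(y)\le r_n$. On the annulus $D=\{z:r_n\le|z-y|\le\tau^{1/\alpha}\}$ it follows that $R(z)\le2|z-y|\le2\tau^{1/\alpha}$.

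Let $0\le w\le\tau$ and $\|w\|_R\le1$. Then $\int_Dw(z)|z-y|^{-d-\alpha}dz\le3^{d+\alpha}$. The assumption $\beta\le\beta^*$ says that $(d+\alpha)(1-\beta)\ge d$. By H\"older's inequality,
\[cn\le\int_D\frac{dz}{|z-y|^{d}}\le\int_D\frac{dz}{|z-y|^{(d+\alpha)(1-\beta)}}\le C\Big(\int_Dw^{1-1/\beta}\Big)^\beta.\]
For $z\in D$, \eqref{e_heat} gives $p_\tau(x-z)\ge c_M\tau$. Therefore
\[\tau^{-1/\beta}\int_Dp_\tau(x-z)\,G(w(z)/\tau)\,dz\ge c_M\int_Dw^{1-1/\beta}\ge c_Mn^{1/\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pos}(b)]
Fix $M\in\N$ and $\kappa>0$. Put $s_n=t-\delta_n-1/n$ and $A_n=\{X_{s_n}(B(0,M))\ge\kappa\}$. By the Markov property at time $s_n$ and Lemma~\ref{lem_superlinear}, for $|y|\le M$ and large $n$,
\[P\big(A_n\cap\{Y_n(y)\le2^{-\eta n}\}\big)\le e\,E\big(1_{A_n}\exp(-2^{\eta n}Y_n(y))\big)\le e\exp(-c_M\kappa\,n^{1/\beta}).\]
Since $\beta<1$, these probabilities are summable over $y\in\Lambda_n$ and $n$.

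By (D2) and (D4), $\liminf_nX_{s_n}(B(0,M))>0$ a.s.\ on $\{X_t\ne0\}$. Apply the Borel--Cantelli lemma for each rational $\kappa>0$, and use \eqref{e_grid}. We find that, a.s.\ on $\{X_t\neq0\}$,
\[\inf_{|y|\le M}Y_n(y)\ge\tfrac12\,2^{-\eta n}\quad\text{for all large }n.\]
Lemma~\ref{lem_onesided} now gives
\[\inf_{|y|<M}X_t(y)\ge\tfrac12\,2^{-\eta n}-C_M2^{-2\eta n}\]
for all large $n$, and the right-hand side is eventually positive. As $M$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} P. Baras and M. Pierre. Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures. \emph{Applicable Anal.} 18 (1984), 111--149.
\bibitem{BJ} K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} 271 (2007), 179--198.
\bibitem{CV} H. Chen and L. V\'eron. Initial trace of positive solutions to fractional diffusion equations with absorption. \emph{J. Funct. Anal.} 276 (2019), 1145--1200. arXiv:1712.05223.
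\bibitem{CVW} H. Chen, L. V\'eron and Y. Wang. Fractional heat equations with subcritical absorption having a measure as initial data. \emph{Nonlinear Anal.} 137 (2016), 306--337.
\bibitem{EP} S. N. Evans and E. Perkins. Absolute continuity results for superprocesses with some applications. \emph{Trans. Amer. Math. Soc.} 325 (1991), 661--681.
\bibitem{F} K. Fleischmann. Critical behavior of some measure-valued processes. \emph{Math. Nachr.} 135 (1988), 131--147.
\bibitem{FMW} K. Fleischmann, L. Mytnik and V. Wachtel. Optimal local H\"older index for density states of superprocesses with $(1+\beta)$-branching mechanism. \emph{Ann. Probab.} 38 (2010), 1180--1220.
\bibitem{HM} J. Hong and L. Mytnik. Exceptional times of compact support for $\alpha$-stable superprocesses. arXiv:2610.34757 (2026).
\bibitem{H} T. Hughes. The density of the $(\alpha,\beta)$-superprocess and singular solutions to a fractional non-linear PDE. arXiv:2002.09742 (2020).
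\bibitem{IN} O. Ivrii and A. Nicolau. Beurling--Carleson sets, inner functions and a semi-linear equation. arXiv:2210.01270 (2022).
\bibitem{LG} J.-F. Le Gall. A probabilistic approach to the trace at the boundary for solutions of a semilinear parabolic partial differential equation. \emph{J. Appl. Math. Stochastic Anal.} 9 (1996), 399--414.
\bibitem{LZ} Z. Li and X. Zhou. Distribution and propagation properties of superprocesses with general branching mechanisms. \emph{Commun. Stoch. Anal.} 2 (2008), 469--477.
\bibitem{MV} M. Marcus and L. V\'eron. Initial trace of positive solutions of some nonlinear parabolic equations. \emph{Comm. Partial Differential Equations} 24 (1999), 1445--1499.
\bibitem{Mat} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces.} Cambridge University Press, 1995.
\bibitem{Mau} B. Maurey. Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque} 11 (1974).
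\bibitem{QV} S. Quinn and I. E. Verbitsky. A sublinear version of Schur's lemma and elliptic PDE. \emph{Anal. PDE} 11 (2018), 439--466. arXiv:1702.02682.
\bibitem{Shen} Z. Shen. $L^p$ estimates for Schr\"odinger operators with certain potentials. \emph{Ann. Inst. Fourier} 45 (1995), 513--546.
\end{thebibliography}

\end{document}
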